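\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Gt}{\widetilde{G}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Dilated alcoves and geodesic powering of affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geodesic powering of Kaufman and Parzanchevski turns quotients of the building of $PGL_{d+1}$ into high-dimensional expanders of larger degree. We extend it to all thick, locally finite, irreducible affine buildings of dimension at least two, including the exotic ones. For the one-dimensional links of the power we prove sharp eigenvalue bounds which do not depend on the exponent. Over generalized quadrangles and hexagons the normalized second eigenvalue is preserved exactly. The proof uses no group action: a count of walls shows that certain averaging operators have zero product along non-backtracking paths, and this controls their spectrum. As an application we obtain high-dimensional expansion in every type, with a bound independent of both the exponent and the dimension.
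\end{abstract}
\maketitle

\section{Introduction}

The powers of an expander graph are expanders of growing degree on the same vertex set. For a high-dimensional (HD) expander, by which we mean a simplicial complex all of whose links are good expanders, it is much less clear what a power should be. The new links are large graphs, and they have to expand uniformly in the exponent. By the local-to-global principle of Garland and Oppenheim \cite{Gar,Opp18}, the decisive links are the one-dimensional ones.

Kaufman and Parzanchevski \cite{KP} found such an operation, the \emph{geodesic $r$-power}, for the building of $PGL_{d+1}$ over a local field of residue order $q$, and for its quotients. Their main theorem says that a one-dimensional link of the power is either complete bipartite or has adjacency spectrum
\begin{equation}\label{eq:KP}
\big\{\pm(q+1)q^{r-1}\big\}\cup\big\{\pm\sqrt{q^{2r-k}}\;:\;1\le k\le r\big\}.
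\end{equation}
The links in this case consist of flags of free modules over a finite local ring, and they are by now well understood. Lavi and Parzanchevski \cite{LP} found the spectrum of the incidence between free submodules of ranks $1$ and $n$. Lavi \cite{Lav}, using the representation theory of Bader and Onn \cite{BO}, found it for every pair of ranks. For exotic $\At_2$-buildings the vertex links are Hjelmslev planes, and related norm estimates were obtained by L\'ecureux, de la Salle and Witzel \cite{LSW}. All of these results concern type $\At$, and it is suggested in \cite{KP} that powering should work for other complexes as well.

In this paper we treat all irreducible affine buildings of dimension $d\ge2$. The top cells of the power $\B^{(r)}$ are the simplices obtained by dilating a chamber $r$ times about a special vertex, inside an apartment (see \S\ref{sec:power}). For $PGL_{d+1}$ this is the complex of \cite{KP}. In general, these simplices use all the vertices of $\B$ exactly when $r$ is prime to the coefficients of the highest root, and we then call $r$ \emph{admissible}. In type $\At$ every $r$ is admissible, and in the other classical types every odd $r$ is.

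The convex hull of a $(d-2)$-cell $\tau$ of $\B^{(r)}$ is a union of $(d-2)$-cells of $\B$. The link in $\B$ of each of them is a generalized $m$-gon with degrees $s+1$ and $t+1$, and we call $(m;s,t)$ the \emph{parameters} of $\tau$.

\begin{thm*}[Main theorem]
Let $\B$ be a thick, locally finite, irreducible affine building of dimension $d\ge2$, let $r$ be admissible, and let $\tau$ be a $(d-2)$-cell of $\B^{(r)}$ with parameters $(m;s,t)$. The link of $\tau$ is a connected biregular bipartite graph, and its normalized second eigenvalue is
\[
\mu_\tau=\sqrt{\frac{\nu}{(s+1)(t+1)}},\qquad\text{where}\qquad
\begin{cases}
0\le\nu\le1 & m=2,\\
s\le\nu\le s+1 & m=3,\\
\nu=s+t & m=4,\\
\nu=s+t+\sqrt{st} & m=6.
\end{cases}
\]
The two ranges cannot be narrowed. In types $\Ct_2$ and $\Gt_2$ the upper bounds are equalities whenever $r>1$. In type $\At$ the lower bounds are equalities: every such link is complete bipartite or has the spectrum \eqref{eq:KP}, with $q=s=t$.
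\end{thm*}

The last sentence contains the theorem of \cite{KP}. To our knowledge, no bound uniform in $r$ was known in any other type. The geometry there is different: for instance, a complete bipartite link can become arbitrarily sparse under powering (\S\ref{sec:example}). Outside type $\At$ we do not compute the full spectrum. The bounds are proved in Theorem \ref{thm:links}, and their sharpness in \S\ref{sec:sharp}.

\subsection{Walls and non-backtracking paths}
An exotic building may have no automorphisms, so representation theory is not available. Instead, we map the link of $\tau$ onto the generalized $m$-gon beneath it. The main geometric step (Proposition \ref{prop:lifts}) is that a random lift of a non-backtracking path of length $m$ has exactly independent endpoints. It rests on counting the extensions of a partial apartment. Counts of this kind underlie the prouniform measures of \cite{BFL,LW}.

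The new eigenvalues of the link therefore belong to an adjacency matrix with operator entries, whose products along such paths vanish. Adjacency norms are usually derived from non-backtracking ones through Ihara--Bass formulas (see e.g.\ \cite{BBK}). To get sharp constants we proceed differently, and decompose the matrix in the way one strips the leaves off a forest (\S\ref{sec:nilp}).

\subsection{Applications}
In \S\ref{sec:hdx} we pass to links of all dimensions. Let $q+1$ be the least number of chambers on a panel of $\B$, and put
\begin{equation}\label{eq:eta}
\eta=\frac{2\sqrt q}{q+1}\quad\text{in type }\At,\qquad\qquad
\eta=\frac{2}{\sqrt{q+1}}+\frac{7}{q+1}\quad\text{in the other types}.
\end{equation}

\begin{thm*}[Theorem \ref{thm:hdx}]
Let $X$ be a finite quotient of $\B$ and let $r$ be admissible, and in type $\At_d$ also prime to $d+1$. Then $X^{(r)}$ is an $\eta$-HD expander.
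\end{thm*}

The constant $\eta=O(q^{-1/2})$ depends on neither $r$ nor $d$. It is smaller than one for all $q$ in type $\At$, and for $q\ge14$ in the other types. By comparison, the trickling-down argument in \cite{KP} needs $q$ of order $d^2$. Our local-to-global tool is Kassabov's angle criterion \cite{Kas}; see \cite{Opp24} for its use on the buildings themselves. The partite trickling-down theorems of \cite{AO,LO} are closely related, and in type $\At$ they could also be combined with \cite{KP} to give a dimension-free bound.

\section{Definitions}

\subsection{Simplicial complexes}
Let $X$ be a pure $d$-dimensional complex, and let $\tau$ be a cell of dimension at most $d-2$ whose link $X_\tau$ is finite. Weight each edge of $X_\tau$ by the number of top cells of $X_\tau$ containing it, and let $\mu_\tau$ be the second largest eigenvalue of the resulting random walk. We call $X$ an \emph{$\eta$-HD expander} if $\mu_\tau\le\eta$ for all cells of dimension at most $d-2$, including $\tau=\emptyset$.

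\subsection{Affine buildings}
Fix an irreducible reduced root system of rank $d\ge2$, viewed as a set of linear forms on a Euclidean space. The \emph{walls} $\{\alpha=k\}$, for $\alpha$ a root and $k\in\Z$, cut this space into the Coxeter complex $\Sigma$. Its $d$-cells are \emph{chambers} and its $(d-1)$-cells are \emph{panels}. Let $W$ be the group generated by the reflections in the walls, and $Q^\vee\subseteq P^\vee$ the coroot and coweight lattices. The points of $P^\vee$ are the \emph{special} vertices. A \emph{half-space} always means a closed half-space bounded by a wall.

Throughout, $\B$ is a thick, locally finite building modeled on $\Sigma$, with its CAT(0) metric and its complete apartment system. A \emph{chart} is a type-preserving isomorphism from $\Sigma$ onto an apartment. A \emph{chart on} $S\subseteq\Sigma$ is the restriction of a chart to $S$. We use the following standard facts. For the first two see \cite[Ch.\ 4, 5, 11]{AB}, for the third \cite[\S2]{Par}, and for the fourth \cite[\S6.5]{BCN}.
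\begin{itemize}
\item[(B1)] For charts $\phi,\psi$, the map $\psi^{-1}\phi$ agrees on its domain with an element of $W$. The set where $\phi=\psi$ is a convex subcomplex.
\item[(B2)] (Folding.) Let $c\ne c'$ be chambers of $\Sigma$ with a common panel $p$, and let $D$ be the half-space containing $c$ but not $c'$. For any chart $\phi$ and any chamber $C\ne\phi(c)$ containing $\phi(p)$, some chart agrees with $\phi$ on $D$ and takes $c'$ to $C$.
\item[(B3)] For each wall $H$ there is $q_H\ge2$ such that $\phi(p)$ lies in exactly $q_H+1$ chambers, for every chart $\phi$ and panel $p\subset H$. We put $q=\min_Hq_H$. In type $\At$ all the $q_H$ are equal.
\item[(B4)] The link of a $(d-2)$-cell of $\B$ is a generalized $m$-gon with $m\in\{2,3,4,6\}$. It is a connected bipartite graph with degrees $s+1,t+1\ge3$, where $s=t$ if $m=3$. Its second adjacency eigenvalue is $0$, $\sqrt s$, $\sqrt{s+t}$ or $\sqrt{s+t+\sqrt{st}}$, respectively.
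\end{itemize}

\subsection{Geodesic powering}\label{sec:power}
For $\lambda\in P^\vee$ let $\Sigma_\lambda$ be the image of the tiling $\Sigma$ under $z\mapsto\lambda+rz$. Its walls are the walls $\{\alpha=k\}$ of $\Sigma$ with $k\equiv\alpha(\lambda)\pmod r$, so it depends only on $\lambda$ modulo $rP^\vee$. The automorphisms of $\Sigma$ permute these tilings.

\begin{defn}
An \emph{$r$-alcove} of $\Sigma$ is a chamber of some $\Sigma_\lambda$, and an $r$-alcove of $\B$ is its image under a chart. The \emph{geodesic $r$-power} $\B^{(r)}$ is the pure complex whose $d$-cells are the vertex sets of the $r$-alcoves of $\B$.
\end{defn}

For $PGL_{d+1}$, the top cells of \cite{KP} through a lattice $L$ are the maximal free flags in $L/\varpi^rL$, where $\varpi$ is a uniformizer \cite[Prop.\ 3.6]{KP}. Such a flag is spanned by the initial segments of a basis of $L$, so the two definitions agree.

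Let $N$ be the least common multiple of the coefficients of the highest root. Equivalently, $N$ is the least positive integer with $Nu\in P^\vee$ for all vertices $u$ of $\Sigma$. It equals $1$ for $A_d$, $2$ for $B_d,C_d,D_d$, $6$ for $G_2,E_6$, $12$ for $F_4,E_7$, and $60$ for $E_8$. We call $r$ \emph{admissible} if $\gcd(r,N)=1$. If a prime $p$ divides both $r$ and $N$, then $\frac Npu\in P^\vee$ for all vertices $u$ of $r$-alcoves, so some vertices of $\Sigma$ are missed. \emph{From now on $r$ is admissible.}

\begin{lem}\label{lem:tiling}
Each vertex $u$ of $\Sigma$ is a vertex of exactly one of the tilings $\Sigma_\lambda$, and every wall through $u$ is a wall of that tiling.
\end{lem}

\begin{proof}
If $u=\lambda+rz$ with $z$ a vertex, then $N\lambda\equiv Nu\pmod{rP^\vee}$. This congruence has a unique solution $\lambda\in P^\vee/rP^\vee$. For this solution, $\alpha(u)\in\Z$ implies $N(\alpha(u)-\alpha(\lambda))\in r\Z$, hence $\alpha(u)\equiv\alpha(\lambda)\pmod r$. So all walls through $u$ are walls of $\Sigma_\lambda$, and their intersection $u$ is a vertex of it.
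\end{proof}

A \emph{finite quotient} of $\B$ is $X=\Gamma\backslash\B$, where $\Gamma$ is a group of automorphisms acting on the vertices freely and with finitely many orbits. We put $X^{(r)}=\Gamma\backslash\B^{(r)}$. As with powers of graphs, cells are counted with multiplicity: links of nonempty cells are taken in $\B^{(r)}$, and $\mu_\emptyset$ refers to the random walk on $\B^{(r)}$ acting on $\Gamma$-invariant functions. When the injectivity radius of $X$ is large compared with $r$, this is an ordinary simplicial complex.

\subsection{Explicit example}\label{sec:example}
Let $\B$ be the $\Ct_2$-building of $Sp_4(\mathbb{Q}_q)$, for a prime $q$. In suitable coordinates $(\xi,\zeta)$ the walls are the lines on which $\xi$ or $\zeta$ is an integer, or $\xi\pm\zeta$ is an odd integer. For odd $r$ the triangle $(0,0),(r,0),(0,r)$ is an $r$-alcove. The link of $(0,0)$ in $\B$ is complete bipartite. By the count in \S\ref{sec:links}, its link in $\B^{(r)}$ has $(q+1)q^{2(r-1)}$ vertices on each side, but degree only $(q+1)q^{3(r-1)/2}$. The loss comes from the walls $\xi+\zeta=1,3,\dots,r-2$, each of which cuts off both of the other vertices. By the main theorem, the normalized second eigenvalue of this link is $\frac1{q+1}$ for all odd $r\ge3$.

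\section{Expansion in the power-complex}

\subsection{Counting charts}
For $S\subseteq\Sigma$ let $\Psi(S)$ be the set of walls which \emph{cut} $S$, that is, have points of $S$ strictly on both sides. For a finite set of walls $\Psi$ put $q(\Psi)=\prod_{H\in\Psi}q_H$. If $S_1$ and $S_2$ share a chamber, then $\Psi(S_1\cup S_2)=\Psi(S_1)\cup\Psi(S_2)$.

\begin{lem}\label{lem:count}
Let $S_1,S_2\subset\Sigma$ be bounded, and let $S\subseteq S_1\cap S_2$ contain a chamber.
\begin{enumerate}
\item Every chart on $S$ has exactly $q(\Psi(S_1)\setminus\Psi(S))$ extensions to a chart on $S_1$.
\item If $\Psi(S_1)\cap\Psi(S_2)=\Psi(S)$, then a chart on $S_1$ and a chart on $S_2$ which agree on $S$ are restrictions of a single chart.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on $|\Psi(S_1)\setminus\Psi(S)|$. The intersection $\overline S$ of the half-spaces containing $S$ is bounded, and $\Psi(\overline S)=\Psi(S)$. A convex subcomplex containing a chamber is an intersection of half-spaces, so by (B1) two charts which agree on $S$ agree on $\overline S$. We may thus assume $S=\overline S$ and $S_1=\overline{S_1}$. If $S=S_1$ there is nothing to prove. Otherwise choose adjacent chambers $c\subseteq S$ and $c'\subseteq S_1$ with $c'\not\subseteq S$. The wall $H$ between them bounds a half-space containing $S$, so $\Psi(S\cup c')=\Psi(S)\sqcup\{H\}$. By (B2) and (B3) there are exactly $q_H$ extensions to $S\cup c'$, and the induction hypothesis applies to each of them.

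(2) Fix the chart on $S$. Restriction injects its extensions to $S_1\cup S_2$ into the pairs of extensions to $S_1$ and to $S_2$. By (1) these two sets have the same size.
\end{proof}

\subsection{Structure of the links}\label{sec:links}
Let $\tau$ be a nonempty cell of $\B^{(r)}$. We identify $\Sigma$ with an apartment in which $\tau$ is a face of an $r$-alcove $\Delta$. A \emph{$\tau$-chart} is a chart fixing each vertex of $\tau$, and hence all of $\conv\tau$. Let $W_\tau$ be the pointwise stabilizer of $\tau$ in $W$.

\begin{lem}\label{lem:star}
The group $W_\tau$ acts simply transitively on the $r$-alcoves of $\Sigma$ with face $\tau$, and their union $\St(\tau)$ is convex. The $r$-alcoves of $\B$ with face $\tau$ are the images of $\Delta$ under $\tau$-charts.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tiling}, the $r$-alcoves with face $\tau$ and the walls containing $\tau$ all belong to one tiling $\Sigma_\lambda$. The reflections in these walls generate $W_\tau$, so the first assertion is the usual description of a residue in the Coxeter complex $\Sigma_\lambda$. Now suppose that $\psi(\Delta')$ has face $\tau$, for a chart $\psi$ and an $r$-alcove $\Delta'$. By (B1), $\psi w$ is a $\tau$-chart for some $w\in W$. Then $w^{-1}\Delta'$ has face $\tau$, so it equals $w'\Delta$ with $w'\in W_\tau$, and $\psi(\Delta')=\psi ww'(\Delta)$.
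\end{proof}

Until the end of \S\ref{sec:sharp} we assume $\dim\tau=d-2$, and write $Y$ for the link of $\tau$ in $\B^{(r)}$. If $m$ walls contain $\tau$, then $\St(\tau)$ consists of $2m$ $r$-alcoves
\[
\Delta_i=\conv(\tau\cup\{v_{i-1},v_i\}),\qquad i\in\Z/2m\Z.
\]
Let $H_i$ be the wall through $\tau$ and $v_i$. Fix a $(d-2)$-cell $\sigma\subseteq\conv\tau$ of $\Sigma$. Among the panels and chambers of $\Sigma$ which contain $\sigma$, let $p_i$ be the panel in $\conv(\tau\cup\{v_i\})$ and $c_i$ the chamber in $\Delta_i$.

Let $\Pi$ be the link of $\sigma$ in $\B$. It is a generalized $m$-gon, whose vertices and edges we regard as the panels and chambers containing $\sigma$. Its degrees $s+1,t+1$ are $q_{H_0}+1$ and $q_{H_1}+1$. For a vertex $y$ of $Y$, the flat simplex $\conv(\tau\cup\{y\})$ contains a unique panel through $\sigma$, which we denote by $\pr(y)$. Thus $\pr(\phi(v_i))=\phi(p_i)$ for every $\tau$-chart $\phi$, and $\pr\colon Y\to\Pi$ is a graph homomorphism. We write $F_x=\pr^{-1}(x)$.

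\begin{lem}\label{lem:interval}
If $D$ is a half-space containing $\tau$, then $\{0\le i\le m: v_i\notin D\}$ is an interval, possibly empty, which does not contain both $0$ and $m$.
\end{lem}

\begin{proof}
Let $0\le i<j<k\le m$ and $v_i,v_k\notin D$. The segment $[v_i,v_k]$ avoids $D$ and lies in $\St(\tau)$. Consecutive $v$'s make an angle $\pi/m$ around $\aff\tau$, so the segment meets the closed half of $H_j$ which is bounded by $\aff\tau$ and contains $v_j$. This half meets $\St(\tau)$ in $\conv(\tau\cup\{v_j\})$, whence $v_j\notin D$. If $k-i=m$, the segment meets $\aff\tau\cap\St(\tau)=\conv\tau\subseteq D$, a contradiction.
\end{proof}

\begin{prop}\label{prop:lifts}
\leavevmode
\begin{enumerate}
\item The fibers $F_x$ are nonempty. For $x\sim x'$, the number of neighbors in $F_{x'}$ of a vertex in $F_x$ is positive, and depends only on the type of $x$.
\item For a non-backtracking path $x_0,\dots,x_m$ in $\Pi$, the number of its lifts to $Y$ with given endpoints $y_0\in F_{x_0}$, $y_m\in F_{x_m}$ does not depend on $y_0,y_m$.
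\item If $m=2$ and no half-space containing $\tau$ omits both $v_0$ and $v_1$, then $Y$ is complete bipartite.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y=\phi(v_i)$ for a $\tau$-chart $\phi$, and let $C$ be a chamber containing $\pr(y)$. Either $C=\phi(c_i)$, or after folding along $H_i$ we have $C=\phi(c_{i+1})$. Hence $y$ lies on an edge over $C$. As $\Pi$ is connected, all its vertices and edges have lifts.

Let $x_0,\dots,x_m$ be non-backtracking, with edges $C_1,\dots,C_m$. Shifting the numbering of the $v_i$ by one if necessary, we may assume that $p_i$ has the type of $x_i$. Call a $\tau$-chart \emph{adapted} if it takes $c_i$ to $C_i$ for $1\le i\le m$. All adapted charts agree on
\[
S=\tau\cup c_1\cup\dots\cup c_m.
\]
We claim that every edge of $Y$ over $C_i$ is $\{\phi(v_{i-1}),\phi(v_i)\}$ for an adapted $\phi$. By Lemma \ref{lem:star} it has this form for some $\tau$-chart, and then $\phi(c_i)=C_i$. For $j=i,\dots,m-1$ in turn, fold along $H_j$ so that $c_{j+1}\mapsto C_{j+1}$. Then for $j=i-1,\dots,1$ fold along $H_j$ so that $c_j\mapsto C_j$. These foldings exist because $C_j\neq C_{j+1}$. Since $H_j$ separates $\Delta_1,\dots,\Delta_j$ from $\Delta_{j+1},\dots,\Delta_m$, no step changes $\phi$ on $\Delta_i$ or on the chambers already treated. This proves the claim. By the first paragraph, it follows that every vertex in $F_{x_i}$ is $\phi(v_i)$ for an adapted $\phi$.

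Put $\Psi_i=\Psi(S\cup\{v_i\})\setminus\Psi(S)$. By Lemma \ref{lem:count}(1), $|F_{x_0}|=q(\Psi_0)$, and each vertex of $F_{x_0}$ has $q(\Psi_1\setminus\Psi_0)$ neighbors in $F_{x_1}$. Every directed edge of $\Pi$ begins a non-backtracking path of length $m$, so (1) follows. In the situation of (3) we have $\Psi_0\cap\Psi_1=\emptyset$, so $F_{x_0}$ and $F_{x_1}$ are completely joined. As $\Pi$ is complete bipartite when $m=2$, so is $Y$.

A wall outside $\Psi(S)$ bounds a unique half-space containing $S$, and it lies in $\Psi_i$ exactly when this half-space omits $v_i$. Lemma \ref{lem:interval} therefore gives
\[
(\Psi_0\cup\dots\cup\Psi_i)\cap(\Psi_i\cup\Psi_{i+1})=\Psi_i\quad(0<i<m),\qquad\qquad\Psi_0\cap\Psi_m=\emptyset.
\]
By the first identity and Lemma \ref{lem:count}(2), adapted charts on $S\cup\{v_0,\dots,v_i\}$ and on $S\cup\{v_i,v_{i+1}\}$ can be glued whenever they agree at $v_i$. By induction, the lifts of the path are in bijection with the adapted charts on $S\cup\{v_0,\dots,v_m\}$. By the second identity, every pair $(y_0,y_m)$ comes from an adapted chart on $S\cup\{v_0,v_m\}$. Hence every pair is joined by exactly $q\big(\bigcup_i\Psi_i\setminus(\Psi_0\cup\Psi_m)\big)$ lifts.
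\end{proof}

\subsection{Nilpotent systems}\label{sec:nilp}
We now isolate the linear algebra needed to exploit Proposition \ref{prop:lifts}(2).

\begin{defn}
A \emph{system} on a finite graph without isolated vertices consists of a finite-dimensional Hilbert space $V_x$ for each vertex, and contractions $T_{xy}\colon V_y\to V_x$ for $x\sim y$, with $T_{yx}=T_{xy}^*$. Its \emph{adjacency operator} is $(Af)_x=\sum_{y\sim x}T_{xy}f_y$. The system is \emph{$m$-nilpotent} if $T_{x_0x_1}T_{x_1x_2}\cdots T_{x_{m-1}x_m}=0$ for every non-backtracking path $x_0,\dots,x_m$.
\end{defn}

When all $V_x$ are one-dimensional, this says that the edges with $T_{xy}\ne0$ form a forest whose trees have diameter less than $m$. In the next lemma, one should think of $V^k_{x,y}$ as the part of $V_x$ which has height $k$ and parent $y$.

\begin{lem}\label{lem:peel}
An $m$-nilpotent system has orthogonal decompositions
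\[
V_x=\bigoplus_{0\le k\le(m-1)/2}\ \bigoplus_{y\sim x}V^k_{x,y}
\]
such that $T_{zx}V^k_{x,y}\subseteq\bigoplus_{l<k}\bigoplus_{w}V^l_{z,w}$ whenever $z\ne y$ or $2k=m-1$.
\end{lem}

\begin{proof}
If $m=1$ all the $T_{xy}$ vanish, and any decomposition will do. Note that $\ker T_{zx}=(\im T_{xz})^\perp$. If $m=2$, the spaces $\im T_{xy}$, for $y\sim x$, are mutually orthogonal. We take them as the $V^0_{x,y}$, and add the orthogonal complement of their sum to one of them.

For $m\ge3$ put
\[
V^0_{x,y}=\im T_{xy}\cap\bigcap_{z\ne y}\ker T_{zx}.
\]
For fixed $x$ these spaces are mutually orthogonal. Let $E_x$ be the projection onto the orthogonal complement of their sum. We claim that the operators $E_xT_{xy}E_y$ form an $(m-2)$-nilpotent system on the spaces $\im E_x$. The lemma then follows by decomposing this system inductively and raising all its heights by one.

Along a non-backtracking path $x_1,\dots,x_m$, the image of $T_{x_1x_2}\cdots T_{x_{m-1}x_m}$ is killed by $T_{x_0x_1}$ for all $x_0\neq x_2$, so it lies in $V^0_{x_1,x_2}$. Thus, for a non-backtracking path $x_1,\dots,x_{m-1}$, the operator $B=E_{x_1}T_{x_1x_2}\cdots T_{x_{m-2}x_{m-1}}$ satisfies $BT_{x_{m-1}x_m}=0$ for all $x_m\ne x_{m-2}$. Taking adjoints gives $\im B^*\subseteq V^0_{x_{m-1},x_{m-2}}$, so $BE_{x_{m-1}}=0$. It remains to insert the projections at the inner vertices of the path. For $z\ne y$, each $V^0_{x,w}$ is killed by $T_{zx}$ or by $T_{xy}^*$. Hence $T_{zx}E_xT_{xy}=T_{zx}T_{xy}$, and the claim follows.
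\end{proof}

Define
\[
\nu_2=1,\qquad\nu_3=s+1,\qquad\nu_4=s+t,\qquad\nu_6=s+t+\sqrt{st}.
\]

\begin{prop}\label{prop:nilp}
Let $m\in\{2,3,4,6\}$ and $s,t\ge2$, with $s=t$ if $m=3$. Every $m$-nilpotent system on an $(s+1,t+1)$-biregular bipartite graph satisfies $\|A\|^2\le\nu_m$.
\end{prop}

\begin{proof}
Take weights $a_0\ge\dots\ge a_{m-2}>0$, to be chosen later. Put $b_j=1/a_{m-2-j}$ for $j\le m-2$, and $a_{m-1}=b_{m-1}=0$.

Fix an edge $xy$ with $x$ on the side of degree $s+1$. Give the summand $V^k_{x,z}$ of Lemma \ref{lem:peel} the \emph{index} $k$ if $z=y$, and $m-1-k$ otherwise. Index the summands of $V_y$ in the same way, with $x$ in place of $y$. Suppose that summands $U\subseteq V_x$ and $U'\subseteq V_y$, of heights $k$ and $k'$, satisfy $\langle T_{yx}U,U'\rangle\ne0$. We claim that their indices add up to at most $m-2$. By symmetry let $k\le k'$. The lemma forces $U=V^k_{x,y}$ and $2k\le m-2$. If $k<k'$, the sum is at most $k+(m-1-k')\le m-2$. If $k=k'$, then also $U'=V^k_{y,x}$, and the sum is $2k$.

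Write $f\in V_x$ and $g\in V_y$ as $f=\sum f^i$ and $g=\sum g^j$, according to index, and consider the entire function
\[
h(\omega)=\sum_{0\le i,j\le m-2}(a_ib_j)^{(1-\omega)/2}\langle T_{xy}g^j,f^i\rangle.
\]
By the claim, $h(1)=\langle T_{xy}g,f\rangle$, and every nonzero term has $a_ib_j\ge1$. Hence $h$ is bounded on the half-plane $\operatorname{Re}\omega\ge0$, and by the Phragm\'en--Lindel\"of principle $|h(1)|$ is at most the supremum of $|h|$ on the imaginary axis. Since $T_{xy}$ is a contraction, this gives
\[
|\langle T_{xy}g,f\rangle|\le\Big(\sum_ia_i\|f^i\|^2\Big)^{1/2}\Big(\sum_jb_j\|g^j\|^2\Big)^{1/2}.
\]
We sum over all edges and apply Cauchy--Schwarz. A summand of height $k$ has index $k$ for one of the edges at its vertex, and $m-1-k$ for the others, so
\begin{equation}\label{eq:weights}
\|A\|^2\le\max_{k\le(m-1)/2}\big(a_k+sa_{m-1-k}\big)\cdot\max_{k\le(m-1)/2}\big(b_k+tb_{m-1-k}\big).
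\end{equation}
With $\rho=\sqrt{st}$, we choose the weights as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
m & (a_0,\dots,a_{m-2}) & (b_k+tb_{m-1-k})_{k\le(m-1)/2}\\ \hline
2 & (1) & (1)\\
3 & (s+1,\ 1) & (1,\ 1)\\
4 & (s+t,\ t,\ 1) & \big(1,\ \frac1t+\frac t{s+t}\big)\\
6 & \big(\nu_6,\ t+\rho,\ \frac{\nu_6\rho}{s+\rho},\ \frac{\nu_6}{s+\rho},\ 1\big) & \big(1,\ 1,\ \frac{t+1+\rho/\nu_6}{t+\rho}\big)
\end{array}
\]
The last row uses $(s+\rho)(t+\rho)=\rho(\nu_6+\rho)$, which also shows that $a_1\ge a_2$ there. In every row $a_k+sa_{m-1-k}=\nu_m$ for all $k\le(m-1)/2$. The entries of the last column are at most one, because $s+t\le st$ and $\rho\ge2$. So \eqref{eq:weights} gives $\|A\|^2\le\nu_m$.
\end{proof}

\subsection{Spectrum of the links}

\begin{thm}\label{thm:links}
The link $Y$ is a connected biregular bipartite graph. Its normalized spectrum consists of that of $\Pi$, together with eigenvalues of absolute value at most $\sqrt{\nu_m/((s+1)(t+1))}$. In particular, $\mu_\tau$ satisfies the bounds of the main theorem.
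\end{thm}

\begin{proof}
The graph $Y$ maps to the bipartite graph $\Pi$, and it is biregular by Proposition \ref{prop:lifts}(1). Give each $F_x$ the uniform probability measure. For $x\sim x'$ let $M_{xx'}\colon L^2(F_{x'})\to L^2(F_x)$ be averaging over neighbors. The graph between the two fibers is biregular, so $M_{xx'}$ is a contraction with adjoint $M_{x'x}$. It preserves both the constants and the functions of mean zero. The random walk operator of $Y$ has blocks $M_{xx'}/\deg x$, so it is conjugate to
\[
\frac{1}{\sqrt{(s+1)(t+1)}}\,\big(M_{xx'}\big)_{x\sim x'}.
\]
On the functions which are constant on fibers, this is the normalized adjacency operator of $\Pi$.

Let $V_x\subset L^2(F_x)$ be the functions of mean zero, and let $T_{xx'}$ be the restriction of $M_{xx'}$. By Proposition \ref{prop:lifts}, the product of the $M$'s along a non-backtracking path of length $m$ is a matrix with equal entries. So the system $(V_x,T_{xx'})$ is $m$-nilpotent, and Proposition \ref{prop:nilp} bounds the remaining eigenvalues. As $\nu_m<(s+1)(t+1)$, the graph $Y$ is connected. The last assertion follows from (B4).
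\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

\begin{prop}
If $\B$ has type $\Ct_2$ or $\Gt_2$ and $r>1$, then $\mu_\tau^2=\nu_m/((s+1)(t+1))$ for every vertex $\tau$.
\end{prop}

\begin{proof}
Let $A$ be the adjacency operator of the system in the last proof. Its spectrum is symmetric, so it suffices to show that $\|A\|^2\ge\nu_m$ for $m=2,3$.

Let $H$ be the wall of the triangle $c_1$ opposite $\tau$, and let $\tau'$ be the mirror image of $\tau$ in $H$. Here $r\ge3$, and the sides of a chamber differ by a factor of at most $2$, so $v_0$ and $v_1$ lie strictly beyond $H$. The only wall cutting $c_1\cup\{\tau'\}$ is $H$. Fix an edge $x_0x_1$ of $\Pi$, and consider the $\tau$-charts taking $p_0,p_1$ to $x_0,x_1$. By Lemma \ref{lem:count}(1), $\phi(\tau')$ takes $q_H\ge2$ values, and it is determined by each one of $\phi(v_0)$ and $\phi(v_1)$. A nonzero function of $\phi(\tau')$ with mean zero thus gives $f\in V_{x_0}$ with $\|T_{x_1x_0}f\|=\|f\|$. Hence $\|A\|\ge1$, which settles $m=2$.

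If $m=3$, the type is $\Gt_2$, and $H$ is perpendicular to one of $p_0,p_1$, say $p_0$. Then $\tau'\in[\tau,v_0]$, so $\phi(\tau')$ is read off the geodesic from $\tau$ to $\phi(v_0)$, without reference to $x_1$. The same $f$ therefore serves all $s+1$ neighbors $x_1$ of $x_0$, and $\|Af\|^2=(s+1)\|f\|^2$.
\end{proof}

The next proposition completes the proof of the main theorem. For $PGL_{d+1}$ over a field it is the result of \cite{KP}. Like that paper, we count common neighbors in terms of a rooted tree, but we use walls in place of modules.

\begin{prop}\label{prop:A}
If $\B$ has type $\At_d$, then $Y$ is complete bipartite when $m=2$, and has adjacency spectrum \eqref{eq:KP} when $m=3$.
\end{prop}

\begin{proof}
Write $\Sigma=\R^{d+1}/\R(1,\dots,1)$, with walls $H^{ab}_k=\{\xi_a-\xi_b=k\}$, so that $\Delta_1$ has vertices $u_i=r(e_1+\dots+e_i)$, $i\in\Z/(d+1)\Z$. For $a<b$, the root $\xi_a-\xi_b$ equals $r$ on $u_a,\dots,u_{b-1}$ and $0$ on the other vertices. So the vertices omitted by a half-space are cyclically consecutive. If $m=2$, then $v_0,v_1$ are not consecutive, and Proposition \ref{prop:lifts}(3) applies.

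If $m=3$, we may choose the coordinates so that $v_0=re_1$, $v_1=r(e_1+e_2)$ and $v_2=re_2$. In the notation of the proof of Proposition \ref{prop:lifts}, with $0<k<r$,
\[
\Psi_0=\{H^{12}_k,H^{13}_k\},\qquad\Psi_1=\{H^{13}_k,H^{23}_k\},\qquad\Psi_2=\{H^{23}_k,H^{21}_k\}.
\]
Thus $Y$ is $(q+1)q^{r-1}$-regular. Let $L$ be the side of $Y$ containing $v_0$. We have $\Psi_0\cap\Psi_2=\emptyset$ and $\Psi_1\subseteq\Psi_0\cup\Psi_2$, and $\Pi$ is a projective plane. So Lemma \ref{lem:count} gives:
\begin{itemize}
\item[$(*)$] Two vertices of $L$ in different fibers have exactly one common neighbor.
\end{itemize}

For $0\le j\le r$, let $\tau^j$ and $v_1^j$ be the images of $\tau$ and $v_1$ under $z\mapsto z+\frac jr(v_0-z)$. For $j<r$ they span, together with $v_0$, an $(r-j)$-alcove. For $y=\phi(v_0)\in L$ put $y^j=\phi(\tau^j)$. By uniqueness of geodesics, $y^j$ depends only on $y$ and determines $y^0,\dots,y^{j-1}$; for $j\ge1$ it also determines $\pr(y)$. The walls of $\Psi_0$ which separate $\tau^j$ from $\tau$ are those with $k<j$. By Lemma \ref{lem:count}, $\pr(y)$ determines $y^1$, and for $0<j<r$ each $y^j$ has $q^2$ continuations $y^{j+1}$. So $L$ is the set of leaves of a tree whose root has $q^2+q+1$ children, and whose other inner nodes have $q^2$.

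Suppose that $y,\bar y\in L$ satisfy $y^j=\bar y^j$ and $y^{j+1}\ne\bar y^{j+1}$. We claim that they have at most $q^j$ common neighbors. For $j=0$ this is $(*)$, so let $j\ge1$. Given a common neighbor $z$, take $\tau$-charts $\phi,\bar\phi$ sending $(v_0,v_1)$ to $(y,z)$ and $(\bar y,z)$. They agree on $\tau\cup c_1\cup\tau^j\cup\{v_1\}$. Adding $v_1^j=(r,r-j,0,\dots,0)$ to this set adds no cutting wall, so they agree at $v_1^j$ too. Hence $\phi(v_1^j)$ is a common neighbor of $y,\bar y$ in the link of $y^j$ in $\B^{(r-j)}$. In that link $y$ and $\bar y$ lie in different fibers, since $y^{j+1}\ne\bar y^{j+1}$. By $(*)$, the vertex $\phi(v_1^j)$ does not depend on $z$. So $\phi$ is determined on $\conv(\tau\cup\{v_0,v_1^j\})$, and by (B1) also on $c_1$. The only further walls cutting $\Delta_1$ are the $H^{23}_k$ with $r-j\le k<r$, which leaves at most $q^j$ choices for $z$.

Summing these bounds over $\bar y$, and adding the degree for $\bar y=y$, gives
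\[
(q^2+q)q^{2r-2}+\sum_{j=1}^{r-1}(q^2-1)q^{2(r-j-1)}q^j+(q+1)q^{r-1}=(q+1)^2q^{2r-2}.
\]
This is the number of all walks of length two from $y$, so every bound is an equality. Let $J_j$ be the indicator matrix of the relation $y^j=\bar y^j$. The square of the adjacency matrix, restricted to $L$, is then
\[
J_0+\sum_{j=1}^r(q^j-q^{j-1})J_j+q^{r-1}I.
\]
On the functions of $y^k$ with mean zero given $y^{k-1}$, the matrix $J_j$ acts by $0$ for $j<k$ and by $q^{2(r-j)}$ for $j\ge k$. This gives the eigenvalue $q^{2r-k}$. These spaces, for $1\le k\le r$, span the complement of the constants.
\end{proof}

\section{Links of higher dimension and finite quotients}\label{sec:hdx}

In this section $\tau$ is a cell of $\B^{(r)}$ of any dimension $\le d-2$. We allow $\tau=\emptyset$ provided that $r$ is prime to $[P^\vee:Q^\vee]$. This index is $d+1$ in type $\At_d$, and in the other types the condition follows from admissibility. Let $\Delta\subset\Sigma$ be an $r$-alcove with face $\tau$ and vertices $u_0,\dots,u_d$, and let $\Sigma_\lambda$ be its tiling.

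\begin{lem}\label{lem:conn}
The $d$-cells containing $\tau$ are the images of $\Delta$ under $\tau$-charts $\phi$, and giving $\phi(u_i)$ the label $i$ is well defined. Any two of these cells are joined by a gallery of $d$-cells containing $\tau$.
\end{lem}

\begin{proof}
For $\tau\ne\emptyset$ the first assertion is Lemma \ref{lem:star}. If $\phi(u_i)=\psi(u_j)$, then (B1) gives $w\in W_\tau$ with $wu_i=u_j$. As $W_\tau$ lies in the reflection group of $\Sigma_\lambda$, we get $i=j$. For $\tau=\emptyset$ we have $Q^\vee+rP^\vee=P^\vee$, so $W$ is transitive on the tilings, and hence on the $r$-alcoves. By Lemma \ref{lem:tiling} every vertex then has the type of some $u_i$. So the $u_i$ have distinct types, and the label is determined by the type.

Write $\phi\approx\psi$ if $\phi(\Delta)$ and $\psi(\Delta)$ are joined by a gallery as in the statement. We show first that $\phi\approx\psi$ when the two agree on a half-space $D=\{a\ge0\}$ containing $\tau$. It suffices to find in $D$ a chamber of $\Sigma_\lambda$ with face $\tau$, and for $\tau=\emptyset$ this is clear. Otherwise choose the chamber with face $\tau$ for which the gradient of $a$ is $W_\tau$-dominant. Each of its vertices $u$ satisfies $a(u)\ge a(wu)$ for all $w\in W_\tau$. The average of the orbit $W_\tau u$ lies in $\St(\tau)\cap\aff\tau=\conv\tau\subseteq D$, so $a(u)\ge0$, as required.

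Next, suppose that $\phi$ and $\psi$ agree on a chamber $c$ of $\Sigma$. The induction in Lemma \ref{lem:count}(1), started from $S=\tau\cup c$, changes $\phi$ by foldings until it agrees with $\psi$ on $\Delta$. Each folding leaves the chart unchanged on a half-space containing $\tau$, so $\phi\approx\psi$.

Finally, let $\sigma$ be a cell of $\Sigma$ of maximal dimension in $\conv\tau$, empty if $\tau$ is, and fix a chamber $c\supset\sigma$. Every wall through $\sigma$ contains $\tau$. By folding and reflecting in such walls, we see that every chamber of $\B$ containing $\sigma$ is the image of $c$ under a $\tau$-chart. If $\phi(c)\neq\psi(c)$ share a panel containing $\sigma$, thickness provides a third chamber on this panel. Folding both charts onto it makes them agree on a chamber, so $\phi\approx\psi$. Since the chambers containing $\sigma$ are gallery connected, we are done.
\end{proof}

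The next inequality is due to Kassabov \cite{Kas}. We include a short proof.

\begin{lem}\label{lem:kas}
Let $P_i$ be finitely many orthogonal projections in a finite-dimensional space, and let $P_{ij}$ be the projection onto $\im P_i\cap\im P_j$. Let $\mathcal E=(\varepsilon_{ij})$ be a symmetric matrix with zero diagonal, such that $\|P_iP_j-P_{ij}\|\le\varepsilon_{ij}$ and $\|\mathcal E\|<1$. If $f\perp\bigcap_i\im P_i$ and $\delta_i=\|f-P_if\|$, then $\|f\|^2\le\delta^{\mathsf T}(I-\mathcal E)^{-1}\delta$.
\end{lem}

\begin{proof}
Let $R_i=1-P_i$, and let $R_{ij}$ be the projection onto $\im R_i\cap\im R_j$. Jordan's lemma on pairs of projections gives $\|R_jR_i-R_{ij}\|=\|P_jP_i-P_{ij}\|$. From $R_jP_i=(R_j-R_{ij})-(R_jR_i-R_{ij})R_i$ we get $\|R_jP_if\|\le\delta_j+\varepsilon_{ij}\delta_i$ for $j\ne i$. So the vector $\delta$ belonging to $P_if$ is at most $\delta-\delta_i(I-\mathcal E)e_i$ in each coordinate. The entries of $(I-\mathcal E)^{-1}$ are nonnegative. Hence replacing $f$ by $P_if$ lowers $\delta^{\mathsf T}(I-\mathcal E)^{-1}\delta$ by at least $\delta_i^2$, while it lowers $\|f\|^2$ by exactly $\delta_i^2$. Applying the projections cyclically sends both quantities to zero, and the inequality follows.
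\end{proof}

\begin{thm}\label{thm:hdx}
With $\eta$ as in \eqref{eq:eta}, every nonempty cell $\tau$ of $\B^{(r)}$ of dimension at most $d-2$ has $\mu_\tau\le\eta$. If $r$ is prime to $[P^\vee:Q^\vee]$, then $X^{(r)}$ is an $\eta$-HD expander for every finite quotient $X=\Gamma\backslash\B$.
\end{thm}

\begin{proof}
We may assume $\eta<1$. We first find a matrix $\mathcal E$ of norm at most $\eta$, such that $\varepsilon_{ij}$ bounds $\mu$ for all $(d-2)$-cells missing the labels $i,j$. In type $\At$, Proposition \ref{prop:A} allows us to take $\frac{\sqrt q}{q+1}$ times the adjacency matrix of a $(d+1)$-cycle.

In the other types, let $\pi/m_{ij}$ be the angle between the facets of $\Delta$ opposite $u_i$ and $u_j$. Call $\{i,j\}$ \emph{linked} if $m_{ij}=2$ and some half-space omits $u_i,u_j$ and no other vertex of $\Delta$. By Theorem \ref{thm:links} and Proposition \ref{prop:lifts}(3) we may take, for $i\ne j$,
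\[
\varepsilon_{ij}=\frac{2\cos(\pi/m_{ij})}{\sqrt{q+1}}+\frac{\mathbf 1[\{i,j\}\text{ is linked}]}{q+1}.
\]
The matrix with entries $2\cos(\pi/m_{ij})$ and zero diagonal has norm at most $2$. Indeed, its entries are nonnegative, and subtracting it from $2I$ gives twice the Gram matrix of the inner unit normals of $\Delta$. It remains to see that each $i$ is linked to at most seven indices. For $d\le8$ this holds because the Coxeter diagram is connected.

For $d>8$ the root system is $B_d$, $C_d$ or $D_d$. Up to translation and scaling, in standard coordinates, $u_k=e_1+\dots+e_k$ for $2\le k\le d-2$, while $u_0,u_1\in\R e_1$ and $u_{d-1},u_d\in u_{d-2}+\R e_{d-1}+\R e_d$. Let $3\le k\le d-3$, so that $m_{k,k\pm1}=3$. If a half-space $\{\alpha\ge n\}$ omits $u_k$ but not $u_{k\pm1}$, then $\alpha(e_k)<0<\alpha(e_{k+1})$, and so $\alpha=\xi_{k+1}-\xi_k$. This root is constant on the vertices other than $u_k$, so none of them is omitted. Thus all linked pairs lie among six indices, and $\|\mathcal E\|\le\eta$.

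Now consider the space of functions on the $d$-cells containing $\tau$. If $\tau=\emptyset$, take instead the functions on the $\Gamma$-orbits of $d$-cells, after replacing $\Gamma$ by its type-preserving subgroup. This subgroup has finite index and acts freely on nonempty cells, and passing to it can only increase $\mu_\emptyset$. For each of the $\ell\ge2$ labels $i$ which do not occur in $\tau$, let $P_i$ average over the vertex labeled $i$, keeping the others fixed. For $i\neq j$, our space splits as an orthogonal sum over the $(d-2)$-cells missing $i,j$. Each summand is the space of functions on the edges of a connected bipartite link, and on it $\|P_iP_j-P_{ij}\|$ is the normalized second eigenvalue of that link. So Lemma \ref{lem:kas} applies, with $\mathcal E$ restricted to these $\ell$ labels. By Lemma \ref{lem:conn}, $\bigcap_i\im P_i$ consists of the constants.

For $|x|\le\eta$ we have $\frac1{1-x}\le\frac{1+x}{1-\eta^2}$, so the diagonal entries of $(I-\mathcal E)^{-1}$ are at most $\frac1{1-\eta^2}$. Let $f_i$ be a function of the vertex labeled $i$, with mean zero. It is fixed by $P_j$ for all $j\ne i$. Lemma \ref{lem:kas} gives $(1-\eta^2)\|f_i\|^2\le\|f_i-P_if_i\|^2$, that is, $\|P_if_i\|\le\eta\|f_i\|$. For $j\ne i$ it follows that
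\[
|\langle f_i,f_j\rangle|=|\langle P_if_i,f_j\rangle|\le\eta\|f_i\|\|f_j\|.
\]
The Rayleigh quotient of the random walk on the link of $\tau$, at the function $(f_i)_i$, is therefore
\[
\frac{\sum_{i\ne j}\langle f_i,f_j\rangle}{(\ell-1)\sum_i\|f_i\|^2}\le\eta.
\]
The functions which depend only on the label contribute the simple eigenvalue $1$ and the eigenvalue $-\frac1{\ell-1}$. Hence $\mu_\tau\le\eta$.
\end{proof}

\end{document}
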